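\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\info}{\mathsf{I}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\agg}{agg}

\title{Aggregating cliques in graphs without a fixed induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\agg_\eps(G)$ be the least number of vertex sets of edge density at least $1-\eps$ such that every clique of the graph $G$ lies in one of them. We show that $\agg_\eps(G)\le n^{O_{H,\eps}(1)}$ for every $n$-vertex graph $G$ with no induced copy of a fixed graph $H$. This confirms a conjecture of Bourneuf, Crane, McKellips, Sullivan and Thomass\'e (Clique aggregation in hereditary graph classes, arXiv:2612.27179, 2026), who obtained the bound $n^{O_{H,\eps}(\log\log n)}$.
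\end{abstract}

\section{Introduction}
For $\eps\in(0,1)$, a set of $m$ vertices in a graph $G$ is \emph{$\eps$-dense} if it spans at least $(1-\eps)\binom m2$ edges. An \emph{$\eps$-aggregator} is a family of $\eps$-dense sets such that every clique of $G$ is contained in one of them, and we write $\agg_\eps(G)$ for the smallest size of such a family. An $n$-vertex graph may have $3^{n/3}$ maximal cliques~\cite{MM}. Alon, Basu, Jain, Kaplan, \L\k{a}cki and Sullivan~\cite{ABJ} introduced aggregators as a way to summarize them. They showed that $\agg_\eps(G)\le n^{O_\eps(\log n)}$, and that quasi-polynomial size is necessary in general. A similar picture is known for the number of cuts needed to separate cliques from stable sets, where a polynomial bound is expected as soon as some induced subgraph is forbidden; see Bousquet, Lagoutte and Thomass\'e~\cite{BLT}. With this and the Erd\H{o}s--Hajnal conjecture~\cite{EH} in mind, Bourneuf, Crane, McKellips, Sullivan and Thomass\'e~\cite{BCMST} conjectured that every hereditary class other than the class of all graphs has aggregators of polynomial size. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.

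\begin{conj}[\cite{BCMST}]\label{conj}
For every graph $H$ and every $\eps\in(0,1)$, all $H$-free graphs $G$ on $n$ vertices satisfy $\agg_\eps(G)\le n^{O_{H,\eps}(1)}$.
\end{conj}

They proved a polynomial bound for classes of bounded VC-dimension, for classes with the strong Erd\H{o}s--Hajnal property, for comparability graphs and their complements, and when $H$ is a forest. For general $H$ they obtained $n^{O_{H,\eps}(\log\log n)}$.

We prove Conjecture~\ref{conj} for every $H$. It follows from a container theorem in which the containers are not much larger than the largest dense set.

\begin{theorem}\label{thm:main}
For every graph $H$ and every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let $G$ be an $H$-free graph on $n\ge2$ vertices, and let $D$ be the largest size of an $\eps/2$-dense set in $G$. Then there are at most $n^C$ sets of size at most $CD$ such that every clique lies in one of them, and $\agg_\eps(G)\le n^C$.
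\end{theorem}

The density in Theorem~\ref{thm:main} has to be measured on average: one cannot ask that each vertex of a clique be adjacent to most of its container, even in co-bipartite graphs~\cite{BCMST}. We do not optimize $C$, and we do not settle the question on separating cliques from stable sets.

\section{The proof}
Logarithms are to base $2$, and all random variables take finitely many values. We write $\ent$ for entropy and $\info$ for mutual information. Throughout, $D$ is a positive integer. Let $\cF\subseteq2^V$ be a set system. A family of sets \emph{covers} $\cF$ if every member of $\cF$ is contained in one of them. An \emph{$\cF$-tuple} is a tuple whose entries lie in a common member of $\cF$.

A \emph{$(D,\beta)$-tower of height $s$} consists of real numbers $x_1\ge\dots\ge x_s\ge1/\beta$, called its \emph{scales}, sets $A_1,\dots,A_s\subseteq V$ with $|A_i|\ge D2^{x_i}$, and a random tuple $(a_1,\dots,a_s)\in A_1\times\dots\times A_s$ such that
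\[
\Delta_i:=\sum_{l\ge i}\log|A_l|-\ent(a_i,\dots,a_s\mid a_1,\dots,a_{i-1})\le\beta x_i\qquad\text{for every }i\in[s].
\]
It is a tower \emph{in $\cF$} if $(a_1,\dots,a_s)$ is always an $\cF$-tuple with distinct entries. Thus each entry of a tower ranges over many more than $D$ points, and is nearly independent of the earlier entries at its own scale. The height of towers plays the role of a dimension. We show that bounding it gives few containers in any set system, and that a forbidden induced subgraph bounds it for the system of cliques.

\begin{theorem}\label{thm:containers}
For all $s\ge1$ and $\beta\in(0,1)$ there is a constant $C$ such that every set system on $n\ge2$ points with no $(D,\beta)$-tower of height $s$ is covered by at most $n^C$ sets of size at most $CD$.
\end{theorem}

\begin{theorem}\label{thm:dense}
For every graph $H$ and every $\eps\in(0,1)$ there are $s\ge1$ and $\beta\in(0,1)$ such that the following holds. If $G$ is $H$-free and there is a $(D,\beta)$-tower of height $s$ in its system of cliques, then $G$ has an $\eps$-dense set of size greater than $D$.
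\end{theorem}

Theorem~\ref{thm:main} follows by the branching and padding arguments of~\cite{ABJ,BCMST}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:dense}, applied with $\eps/2$, and Theorem~\ref{thm:containers} show that the cliques are covered by $n^{O(1)}$ sets of size $O(D)$.

Suppose that one of these sets, $X$, has size $m$ and is not $\eps$-dense. Then $m\ge2$, and the set $X_1$ of vertices of $X$ with at least $\eps(m-1)/2$ non-neighbours in $X$ has size at least $\eps m/2$. Every clique in $X$ lies in $X\setminus X_1$ or in $X\cap N[v]$ for some $v\in X_1$. So we may replace $X$ by at most $n+1$ sets of size at most $(1-\eps/4)m$. After $O(1)$ rounds we have $n^{O(1)}$ sets, each of which is $\eps$-dense or has size at most $\eps D/4$.

Let $W$ be an $\eps/2$-dense set of size $D$, and replace each set $X$ of the second kind by $X\cup W$. If $m=|X\cup W|$, then this set spans at most $\frac\eps2\binom m2+|X|(m-1)\le\eps\binom m2$ non-edges.
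\end{proof}

Towers in which all scales are equal already give the bound $n^{O(\log\log n)}$ of~\cite{BCMST}, and we claim no novelty for that case. Indeed, if there are no such towers, then naming $O(1)$ points of a member of $\cF$ shrinks its container from size $D2^x$ to size $D2^{(1-\Omega(1))x}$. The work lies in naming only $O(1)$ points in total. Every other step that we take at scale $x$ will cost a factor $2^{O(x)}$ rather than $n^{O(1)}$, and the product of these factors is polynomial in $n$.

\subsection{From towers to dense sets}
Consider a $(D,\beta)$-tower of height $s$, and let $i\in I\subseteq[s]$. The chain rule and the bounds $\ent(a_l)\le\log|A_l|$ give
\begin{equation}\label{eq:sub}
\sum_{l\in I,\,l\ge i}\log|A_l|-\ent\big((a_l)_{l\in I,\,l\ge i}\mid\text{all other entries}\big)\le\Delta_i\le\beta x_i.
\end{equation}
We use three operations on towers.
\begin{itemize}
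\item \emph{Deleting} entries gives a $(D,\beta)$-tower, by~\eqref{eq:sub}.
\item \emph{Conditioning} on an event of probability at least $c$ gives a $(D,2\beta/c)$-tower. Indeed, revealing whether the event holds increases $\Delta_i$ by at most $1\le\beta x_i$ on average, and $\Delta_i$ is nonnegative under every distribution.
\item Split the entries into three groups $O,Y,W$. \emph{Resampling} keeps the laws of $(O,Y)$ and $(O,W)$, and makes $Y$ and $W$ independent given $O$. This gives a $(D,2\beta)$-tower.
\end{itemize}
To check the last claim, let primes denote the entries of index less than $i$. After resampling we have $\ent(OYW)=\ent(OY)+\ent(OW)-\ent(O)$, while $\ent(O'Y'W')\le\ent(O'Y')+\ent(O'W')-\ent(O')$. Hence
\[
\ent(OYW\mid O'Y'W')\ge\ent(OY\mid O'Y')+\ent(OW\mid O'W')-\ent(O\mid O').
\]
Now apply~\eqref{eq:sub} to the first two terms on the right, and the trivial upper bound to the third.

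Resampling is the usual copy construction for entropy (see~\cite{ZY}). We combine it with the vertex-by-vertex embedding of Erd\H{o}s and Hajnal~\cite{EH}. A \emph{tower of cliques} is a tower in the system of cliques of $G$. Let $M(v)$ be the set of vertices distinct from and nonadjacent to $v$.

\begin{lemma}\label{lem:pair}
For every $H$, $s'\ge1$ and $\eta,\beta'\in(0,1)$ there are $s\ge1$ and $\beta\in(0,1)$ such that the following holds. Suppose that an $H$-free graph has a $(D,\beta)$-tower of cliques of height $s$. Then it has a $(D,\beta')$-tower of cliques of height $s'$, and a probability measure $\mu$ on its vertices with all atoms at most $1/D$, such that $\mu(M(v))\le2\eta$ for every vertex $v$ occurring in the new tower. Both $\mu$ and the new tower use only vertices occurring in the old tower.
\end{lemma}

\begin{proof}
Let $V(H)=[h]$, $N=\lceil2s'(8/\eta)^h\rceil$ and $s=hN$. Implied constants depend only on $h,s',\eta$, and $\beta$ is sufficiently small. Split the entries into $h$ blocks of size $N$.

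For $u=1,\dots,h$ in turn, delete all entries of block $u$ except one, which we call $W_u$. Then, for each $u'>u$ with $uu'\notin E(H)$, try to modify the tower so that all remaining entries of block $u'$ lie in $M(W_u)$. Each modification will use $O(1)$ operations, keep at least an $\eta/8$ fraction of block $u'$, and preserve all other adjacencies and non-adjacencies. So we always have a $(D,O(\beta))$-tower with distinct entries, and block $u'$ has at least $2s'$ entries. If every attempt succeeded, then $W_1,\dots,W_h$ would induce $H$. It therefore suffices to show that each attempt succeeds or yields the conclusion.

Let $W=W_u$, let $Y$ be block $u'$, and let $O$ consist of the other entries. Let $\mu_o$ be the law of $W$ given $O=o$, and put $B(o)=\{v:\mu_o(M(v))\le\eta\}$.

Suppose first that, with probability at least $1/2$, at least half of the entries of $Y$ lie outside $B(O)$. After resampling, the expected fraction of entries of $Y$ in $M(W)$ is at least $\eta/4$. So this fraction is at least $\eta/8$ with probability at least $\eta/8$. Hence some fixed set of at least an $\eta/8$ fraction of the entries of $Y$ lies in $M(W)$ with probability $\Omega(1)$. Condition on this event and delete the rest of $Y$. The attempt has succeeded.

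Otherwise there is a fixed set $I$ of $s'$ positions of $Y$ such that the event $E=\{a_i\in B(O)\text{ for all }i\in I\}$ has probability at least $2c$, where $c=2^{-N-2}$. The values $o$ with $\Pr(E\mid O=o)\ge c$ have total probability at least $c$. Let $A$ and $x$ be the set and the scale belonging to $W$. By~\eqref{eq:sub} and Markov's inequality, we can choose one of these values $o$ so that, given $O=o$, the tuple $(a_i)_{i\in I}$ is a $(D,O(\beta))$-tower and $\ent(\mu_o)\ge\log|A|-O(\beta)x$. Conditioning further on $E$ gives a $(D,\beta')$-tower of cliques inside $B(o)$.

Let $m$ be the total mass of the atoms of $\mu_o$ that exceed $1/(2D)$. Then $\ent(\mu_o)\le1+m\log(2D)+(1-m)\log|A|$. So $m(x-1)\le O(\beta)x+1$, and hence $m\le1/2$. Remove these atoms and normalize to obtain $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $q=\lceil2/\eps\rceil$ and $\eta=\eps/(8q^2)$. If $\beta$ is small, then halving the scales turns a $(D,\beta)$-tower into a $(qD,2\beta)$-tower. Choose $s$ and $\beta$ so that Lemma~\ref{lem:pair} can then be applied $q$ times in succession. We obtain probability measures $\mu_1,\dots,\mu_q$ with atoms at most $1/(qD)$, such that $\mu_i(M(v))\le2\eta$ whenever $i<j$ and $\mu_j(v)>0$.

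Each $\mu_i$ is a convex combination of uniform measures on sets of size $qD$. Choose such sets $B_1,\dots,B_q$ independently, according to these combinations. The expected total number of non-edges between $B_i$ and $B_j$, over all $i<j$, is at most $\eta q^4D^2$. Fix an outcome with at most this many, and greedily choose pairwise disjoint subsets of size $D$, one from each $B_i$. Their union has $qD>D$ vertices, and it spans at most
\[
q\binom D2+\eta q^4D^2\le\Big(\frac1q+4\eta q^2\Big)\binom{qD}2\le\eps\binom{qD}2
\]
non-edges.
\end{proof}

\subsection{Two ways to shrink a container}
The rest of the paper proves Theorem~\ref{thm:containers}. Fix $s$ and $\beta$, and a set system $\cF\subseteq2^V$ with $|V|=n\ge2$ that has no $(D,\beta)$-tower of height $s$. We may assume that $\cF$ is closed under taking subsets. From now on all constants may depend on $s$ and $\beta$, but not on $n$, $D$ or $\cF$.

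We start with a simple form of the fingerprint argument from the container method~\cite{KW,BMS,ST}.

\begin{lemma}\label{lem:predict}
Let $\cH\subseteq Z^r$ with $|\cH|\le m^r$. One can assign to each sequence $Y$ of length less than $r$ a set $f(Y)\subseteq Z$ of size at most $m$, so that every $(y_1,\dots,y_r)\in\cH$ has $y_i\in f(y_1,\dots,y_{i-1})$ for some $i$. In particular, if $K^r\subseteq\cH$, then $K\subseteq f(Y)$ for some sequence $Y$ of points of $K$.
\end{lemma}

\begin{proof}
Let $N(Y)$ count the members of $\cH$ that begin with $Y$. Put $f(Y)=\{v:N(Yv)\ge N(Y)/m\}$ if $N(Y)>0$, and $f(Y)=\emptyset$ otherwise. A member of $\cH$ violating the claim would give $1<|\cH|/m^r$. For the last assertion, keep choosing $y_i\in K\setminus f(y_1,\dots,y_{i-1})$ for as long as possible.
\end{proof}

The next lemma shrinks a container at a cost that does not depend on $n$. Named points are needed only to describe a leftover set of size $O(D)$.

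\begin{lemma}\label{lem:cheap}
For every $\delta\in(0,1)$ there is a constant $C$ such that the following holds. Let $T\ge C$, let $Z\subseteq V$ have size at most $DT$, and let $K$ be a random member of $\cF$. Then there are a set $Z'$ of size at most $DT^\delta$ and a family $\cX$ of at most $n^C$ sets of size at most $3D$ such that, with probability at least $T^{-C}$, we have $K\cap Z\subseteq Z'\cup X$ for some $X\in\cX$.
\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$ and that always $K\subseteq Z$. Put $\gamma=\delta/7$.

We first count $\cF$-tuples. Let $W\subseteq V$ have size $D2^x$, with $x$ large. Fewer than $2^{-\beta x}|W|^s$ of the $\cF$-tuples in $W^s$ have distinct entries, since otherwise a uniformly random one would form a tower with all $A_i=W$ and all $x_i=x$. So the number of $\cF$-tuples in $W^s$ is at most
\[
(2^{-\beta x}+s^22^{-x})|W|^s\le\big(D2^{(1-\beta/(2s))x}\big)^s.
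\]
By Lemma~\ref{lem:predict}, each member of $\cF$ inside $W$ lies in a set of size at most $D2^{(1-\beta/(2s))x}$, which is determined by $W$ and a sequence of fewer than $s$ points of that member. Start from $Z$ and repeat this until the size is at most $DT^\gamma$. This uses a bounded number of sequences, of total length at most some constant $r_0\ge1$. Consequently, for $r=\lceil2r_0/\gamma\rceil$, the number of $\cF$-tuples in $Z^r$ is at most $O(1)\cdot D^rT^{r_0+\gamma r}\le(DT^{2\gamma})^r$.

Let $f$ be given by Lemma~\ref{lem:predict} for these $r$-tuples. For every $Y\in Z^r$ put $\Gamma(Y)=\bigcup_{i=1}^rf(y_1,\dots,y_{i-1})$, so that $|\Gamma(Y)|\le DT^{3\gamma}$. For a sequence $\mathbf v$ of points of $Z$, let $\pi(\mathbf v)$ be the fraction of $Y\in Z^r$ for which $\Gamma(Y)$ contains all entries of $\mathbf v$. Define
\[
Z(\mathbf v)=\{v\in Z:\pi(\mathbf vv)>T^{-4\gamma}\pi(\mathbf v)\}.
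\]
Since $\sum_v\pi(\mathbf vv)\le DT^{3\gamma}\pi(\mathbf v)$, we have $|Z(\mathbf v)|\le DT^\delta$.

For a pair $(Y,Y')\in Z^{2r}$ run the following process. Start with the empty sequence $\mathbf v$. While $(\Gamma(Y)\cap\Gamma(Y'))\setminus Z(\mathbf v)$ has at least $D$ points, append a uniformly random one of them to $\mathbf v$. A given sequence of length $l$ is reached with probability at most $D^{-l}$. Let $t=\lceil(2r+1)/\gamma\rceil$, and call the pair \emph{bad} if the process reaches length $t$ with probability at least $1/2$. For a bad pair, $\Gamma(Y)\cap\Gamma(Y')$ contains at least $D^t/2$ sequences $\mathbf v$ of length $t$ with $\pi(\mathbf v)\le T^{-4\gamma t}$. Hence the fraction $b$ of bad pairs satisfies
\[
\frac{bD^t}2\le\sum_{\mathbf v\in Z^t:\ \pi(\mathbf v)\le T^{-4\gamma t}}\pi(\mathbf v)^2\le T^{-4\gamma t}(DT^{3\gamma})^t.
\]
So $b\le T^{-2r}$, and there are at most $D^{2r}$ bad pairs. Let $g$ be given by Lemma~\ref{lem:predict} for the bad pairs, with $m=D$.

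Fix a value of $K$, and choose $y_1,\dots,y_{2r}\in K$ in turn with $y_i\notin g(y_1,\dots,y_{i-1})$. If this is impossible at some step, then $K$ lies in a single value of $g$. Otherwise we obtain a pair $(Y,Y')$ that is not bad. Subject to the rule above, choose each $y_i$, whenever possible, outside the value of $f$ on the preceding entries of its own half. Since $Y$ and $Y'$ are $\cF$-tuples, this is impossible at least once in each half. Hence $K$ lies in the union of $\Gamma(Y)\cap\Gamma(Y')$ and two values of $g$. With probability at least $1/2$, the process for $(Y,Y')$ stops at a sequence $\mathbf v$ of length less than $t$. Then $K\setminus Z(\mathbf v)$ lies in one of $O(n^{2r})$ sets of size at most $3D$, and the list $\cX$ of these sets depends only on $\mathbf v$. We include all values of $g$ in $\cX$.

Finally, choose $\mathbf v$ independently of $K$, with length uniform in $\{0,\dots,t-1\}$ and entries uniform in $Z$. A given sequence of length $l<t$ has probability at least $T^{-t}D^{-l}/t$. So $\mathbf v$ works for each value of $K$ with probability at least $T^{-t}/(2t)$. By averaging, we can fix a suitable $\mathbf v$ and take $Z'=Z(\mathbf v)$.
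\end{proof}

The second way turns a fractional cover of tuples into a container for the whole set. Here the leftover depends only on a variable $S$, which will consist of points that have been named already. The proof uses iterative reweighting, as in~\cite{BG}. A set \emph{captures} a tuple if it contains at least half of its entries, counted with multiplicity. For a nonnegative weight function $\nu$, we write $\|\nu\|$ for its total weight.

\begin{lemma}\label{lem:round}
For every $k\ge1$ there are constants $R$ and $C$ such that the following holds. Let $T\ge C$ and $|Z|\le DT$. Let $\nu$ be a weight function on the subsets of $Z$ of size at most $DT^{1/2}$, with $\|\nu\|\le T^k$. Let $(K,S)$ be random with $K\subseteq Z$, and for each value $\sigma$ of $S$ let $\nu_\sigma\le\nu$ be a weight function with $\|\nu_\sigma\|\le T^{1/16}$. Suppose that, with probability at least $1/3$,
\begin{equation}\label{eq:capture}
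\nu_S(\{U:U\text{ captures }Y\})\ge1/8\qquad\text{for all }Y\in K^R.
\end{equation}
Then there are a set $Z'$ of size at most $DT^{3/4}$ and sets $X_\sigma$ of size at most $D/T$ such that $K\subseteq Z'\cup X_S$ with probability at least $T^{-C}$.
\end{lemma}

\begin{proof}
Let $R=16(\lceil k\rceil+1)$ and $\theta=1/(16R)$. By increasing $\nu(\emptyset)$, assume that $\|\nu\|=T^k$. Say that $U$ is \emph{thick} in $W$ if $|U\cap W|>T^{-1/8}|W|$.

Choose random sequences $\mathbf b_1,\dots,\mathbf b_R$ of sets, independently of each other and of $(K,S)$. Each has length uniform in $\{0,\dots,47\}$ and independent entries with law $\nu/\|\nu\|$. Put $w_0=\nu$, and for $0\le i<R$ define
\[
\Lambda_i=\big\{v\in Z:w_i(\{U:v\in U\})\le T^{-1/4}\|w_i\|\big\},\qquad W_{i+1}=\Lambda_i\cap\bigcap_{U\in\mathbf b_{i+1}}U.
\]
Obtain $w_{i+1}$ from $w_i$ by multiplying the weight of every set that is thick in $W_{i+1}$ by $T^{1/8}$. Double counting shows that $|Z\setminus\Lambda_i|\le DT^{3/4}$, and that the sets thick in $W_{i+1}$ have $w_i$-weight at most $T^{-1/8}\|w_i\|$. Hence
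\begin{equation}\label{eq:weight}
\|w_R\|\le2^RT^k.
\end{equation}

Fix $\sigma$ and $\mathbf b_1,\dots,\mathbf b_i$, and let $v\in\Lambda_i$. Give a sequence $(U_1,\dots,U_l)$ the weight $\prod_t\nu_\sigma(U_t)$. Call it \emph{descending for $v$} if each $U_t$ contains $v$ and is not thick in $\Lambda_i\cap U_1\cap\dots\cap U_{t-1}$. Call it \emph{final for $v$} if moreover $l<48$ and the sets that extend it to a descending sequence have $\nu_\sigma$-weight at most $\theta$. Let $e_l(v)$ and $f_l(v)$ be the total weights of the descending and the final sequences of length $l$. Then $e_0(v)=1$ and $e_{l+1}(v)\ge\theta(e_l(v)-f_l(v))$ for $l<48$, so
\[
e_{48}(v)+\sum_{l<48}f_l(v)\ge\theta^{48}.
\]
A sequence of length $48$ is descending for at most $T^{-6}|Z|\le DT^{-5}$ points, and all such sequences have total weight at most $T^3$. So the set $X_{\sigma,i}=\{v\in\Lambda_i:e_{48}(v)\ge\theta^{48}/2\}$ has size at most $2\theta^{-48}DT^{-2}\le D/T$. If $v\in\Lambda_i\setminus X_{\sigma,i}$, then, since $\nu_\sigma\le\nu$, the sequence $\mathbf b_{i+1}$ is final for $v$ with probability at least $\kappa:=\theta^{48}T^{-48k}/96$.

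Now fix an outcome $(K,\sigma)$ satisfying~\eqref{eq:capture}, and reveal the sequences one at a time. Say that step $i$ \emph{succeeds} if $K\subseteq(Z\setminus\Lambda_i)\cup X_{\sigma,i}$. As long as no step has succeeded, choose $y_{i+1}\in(K\cap\Lambda_i)\setminus X_{\sigma,i}$ before revealing $\mathbf b_{i+1}$. With probability at least $\kappa^R$, the sequence $\mathbf b_i$ is final for $y_i$ for every point $y_i$ so chosen.

In this event one of the steps $0,\dots,R-1$ succeeds. Otherwise we would have a tuple $Y=(y_1,\dots,y_R)\in K^R$. For each $i$, the sets that contain $y_i$ and are not thick in $W_i$ have $\nu_\sigma$-weight at most $\theta$. By~\eqref{eq:capture}, sets of total $\nu_\sigma$-weight at least $1/8-R\theta=1/16$ are thick in $W_i$ for at least $R/2$ indices $i$. Then $\|w_R\|\ge T^{R/16}/16\ge T^{k+1}/16$, contrary to~\eqref{eq:weight}.

By averaging, we can fix the sequences and an index $i$ so that step $i$ succeeds with probability at least $\kappa^R/(3R)$ over $(K,S)$. Take $Z'=Z\setminus\Lambda_i$ and $X_\sigma=X_{\sigma,i}$.
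\end{proof}

\subsection{Stable distributions}
For distributions $Q',Q$ on a finite set, let $d(Q'\|Q)$ be the least $d\in[0,\infty]$ such that $Q'\le2^dQ$ pointwise; it is infinite unless the support of $Q'$ lies in that of $Q$. It satisfies $d(Q''\|Q)\le d(Q''\|Q')+d(Q'\|Q)$. We write $Q|E$ for $Q$ conditioned on the event $E$, so that $d(Q|E\,\|\,Q)=\log(1/Q(E))$.

Let $\Phi$ be a continuous concave function on distributions, and let $0<\lambda\le1/2$. Call $Q$ \emph{$\lambda$-stable for $\Phi$} if
\[
\Phi(Q')\ge\Phi(Q)-\lambda\,d(Q'\|Q)\qquad\text{for all }Q'.
\]
Passing to a stable distribution is analogous to passing to a spread link of a set system~\cite{ALWZ}.

\begin{lemma}\label{lem:stable}
The following statements hold.
\begin{enumerate}[(a)]
\item For every $Q^\circ$ there is a $\lambda$-stable $Q$ with $\Phi(Q)+\lambda\,d(Q\|Q^\circ)\le\Phi(Q^\circ)$.
\item If $Q$ is $\lambda$-stable and $d(Q'\|Q)<\infty$, then $\Phi(Q')\le\Phi(Q)+1$.
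\end{enumerate}
\end{lemma}

\begin{proof}
For (a), minimize $\Phi(Q)+\lambda\,d(Q\|Q^\circ)$ over the distributions on the support of $Q^\circ$. The minimizer is stable by the triangle inequality.

For (b), write $Q=tQ'+(1-t)Q''$, where $0<t<1$ and $Q''$ is a distribution. Then $d(Q''\|Q)\le\log\frac1{1-t}\le\frac{2t}{1-t}$. Concavity and stability give $\Phi(Q)\ge t\Phi(Q')+(1-t)\Phi(Q)-2\lambda t$.
\end{proof}

We call the distribution in (a) a \emph{$\lambda$-stabilization} of $Q^\circ$ for $\Phi$.

\subsection{Building a tower}
Set
\[
\alpha=\frac\beta{12s},\qquad\lambda_0=\frac\alpha{200},\qquad L=\Big\lceil\frac{1600s}{\lambda_0}\Big\rceil,\qquad p=\frac{4s}L,\qquad\tau=\frac{\lambda_0}{2L},\qquad k=\frac{4p}\tau+1.
\]
Let $R$ be given by Lemma~\ref{lem:round} for $k$, and let $\lambda_j=\lambda_0+2j\tau$. Then $p\le\lambda_0/400$, and $\lambda_j\le\alpha/100$ for $j\le L$. A large constant $x_0$ will be chosen last.

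We name $L$ tuples $S_1,\dots,S_L\in K^R$ from a random $K\in\cF$, and the tower will consist of a sparse selection of their entries. A \emph{pattern} is a vector $J\in\{0,1,\dots,R\}^L$. A random pattern has independent coordinates, each of which is $0$ with probability $1-p$ and otherwise uniform in $[R]$. For $S=(S_1,\dots,S_j)$, let $S[J]$ be the sequence of entries $S_l(J_l)$ over those $l\le j$ with $J_l\ne0$. For a distribution $Q$ of $(K,S_1,\dots,S_j)$ put
\[
\Phi_j(Q)=\E_J\,\ent_Q\big((S_1,\dots,S_j)[J]\big).
\]
This function is continuous and concave, and $\Phi_0=0$. When we compare distributions of sequences of different lengths, we take the marginal of the longer one.

A \emph{state of depth $j$} is a tuple $(Q,B,y,Z,X)$ with the following properties.
\begin{itemize}
\item $Q$ is a distribution of $(K,S_1,\dots,S_j)$, where $K\in\cF$ and $S_l\in K^R$, and it is $\lambda_j$-stable for $\Phi_j$.
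\item $B$ is an event with $Q(B)\ge1/5$.
\item $Z\subseteq V$ is a fixed set of size at most $D2^y$.
\item $X\subseteq V$ is a function of the outcome. It always contains $K\setminus Z$ and all entries of $S_1,\dots,S_j$.
\end{itemize}

\begin{lemma}\label{lem:stage}
For every $\delta\in(0,1)$ there is $C(\delta)\ge1$ such that the following holds for all sufficiently large $x_0$. Let $(Q,B,y,Z,X)$ be a state of depth $j-1<L$ with $y\ge x_0$, and write $S=(S_1,\dots,S_{j-1})$. Then there are a distribution $Q'$ supported on $B$ with $d(Q'\|Q)\le C(\delta)y$, a fixed set $Z'$, and a set $X'$ depending on the outcome, such that always $K\subseteq Z'\cup X'$ and $|X'|\le|X|+C(\delta)D$. For each value of $(S,X)$, the set $X'$ takes at most $n^{C(\delta)}$ values. Moreover, one of the following holds.
\begin{enumerate}[(i)]
\item $Q'$ is a distribution of $(K,S)$, and $|Z'|\le2^{x_0}D$.
\item There are $x\in[x_0,y]$ and $B'$ such that $(Q',B',\delta x,Z',X')$ is a state of depth $j$ in which no entry of $S_j$ lies in $X$. With $T=2^x$, there are a measure $\rho$ on $V$ of mass at most $1$ and an event $E_J$ for each pattern $J$, empty if $J_j=0$, such that:
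\begin{enumerate}[(a)]
\item on $E_J$ we have $1/(DT^2)\le\rho(S_j(J_j))<1/(DT^{1/2})$;
\item $Q'\big(E_J\text{ and }S_j(J_j)=v\mid S[J]=z\big)\le RT^\alpha\rho(v)$ for all $v,z$ and all $J$ with $J_j\ne0$;
\item every outcome in $B'$ lies in $E_J$ with probability at least $p/4$ over a random pattern $J$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_{j-1}+\tau$, so that $\lambda_j=\lambda+\tau$. Implied constants may depend on $\delta$ but not on $x_0$, and $o(1)$ denotes a quantity that tends to $0$ as $x_0\to\infty$.

\medskip\noindent\textbf{Step 1: shrinking for as long as possible.}
We maintain a stable distribution $Q^*$ of $(K,S)$, an event $B^*$, a number $x$, a fixed set $Z^*$ of size at most $D2^x$, and a set $X^*\supseteq X$ depending on the outcome, such that $K\subseteq Z^*\cup X^*$ on $B^*$. Initially these are $Q,B,y,Z,X$. If $x<x_0$, we stop with outcome (i), taking $Q'=Q^*|B^*$, $Z'=Z^*$ and $X'=X^*$. Otherwise put $T=2^x$ and perform the following round.

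Apply Lemma~\ref{lem:cheap} to $Z^*$ and $Q^*|B^*$, obtaining $Z'$ and $\cX$. Condition further on the event given by that lemma, and replace $Q^*$ by a $\lambda$-stabilization of the result for $\Phi_{j-1}$.

Now consider a finite zero-sum game. The first player chooses a tuple $Y\in(K\setminus X^*)^R$ for each outcome with $K\not\subseteq X^*$. The second player chooses a family $\cU$ of at most $T^k$ subsets of $Z^*$, each of size at most $DT^{1/2}$. For each value $\sigma$ of $S$, the second player also chooses a subfamily $\cU_\sigma\subseteq\cU$ of size at most $T^{1/16}$ and a set $N_\sigma\subseteq V$ of size at most $D/T$. An outcome is \emph{caught} if $K\subseteq X^*$, or $Y$ has an entry in $N_S$, or some member of $\cU_S$ captures $Y$. The payoff to the second player is the $Q^*$-probability of being caught.

Suppose that the value of the game exceeds $1/2$, and take an optimal mixed strategy of the second player. Put
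\[
\nu(U)=\Pr(U\in\cU),\qquad\nu_\sigma(U)=\Pr(U\in\cU_\sigma),\qquad N_\sigma^+=\{v:\Pr(v\in N_\sigma)\ge1/(8R)\},
\]
so that $|N^+_\sigma|\le8RD/T$. The first player chooses $Y$ separately for each outcome. Hence, with $Q^*$-probability at least $1/3$, the outcome is such that every $Y\in(K\setminus X^*)^R$ is caught with probability at least $1/4$. For these outcomes, $K\setminus(X^*\cup N_S^+)$ satisfies~\eqref{eq:capture}. Apply Lemma~\ref{lem:round} to this random set. Let $B^*$ be the resulting event, which has probability $2^{-O(x)}$, and let $Z^*$ be the resulting container. Add $N^+_S\cup X_S$ to $X^*$, replace $x$ by $3x/4$, and repeat.

If the value is at most $1/2$, we stop and go to Step 2.

We now bound the total cost. The values of $x$ in the rounds form a geometric progression with sum at most $4y$, so there are $m\le4y$ rounds. The set $X^*$ is the union of $X$ and a set that is determined by $S$ and has size $\sum_xO(D2^{-x})=O(D)$. Let $d_1$ be the sum of the values of $d(\cdot\|\cdot)$ over all conditionings, and let $d_2$ be the corresponding sum over all stabilizations. Then $d_1=O(y)$. The stability of $Q$ and both parts of Lemma~\ref{lem:stable} show that the final $Q^*$ satisfies
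\[
\Phi_{j-1}(Q)-(\lambda-\tau)(d_1+d_2)\le\Phi_{j-1}(Q^*)\le\Phi_{j-1}(Q)+m-\lambda d_2.
\]
So $\tau d_2\le m+d_1$, and $d_1+d_2=O(y)$. This proves the lemma if we stopped with outcome (i), and it gives $d(Q^*\|Q)=O(y)$ otherwise.

\medskip\noindent\textbf{Step 2: naming a new tuple.}
Let $\widehat Q$ be the law of $(K,S,Y)$ when $(K,S)$ has law $Q^*$ and $Y$ is chosen by an optimal mixed strategy of the first player. Against every strategy of the second player, the outcome is caught with probability at most $1/2$.

We build one such strategy. Let $N_\sigma$ consist of the points that occur in $Y$ with probability greater than $RT/D$ given $S=\sigma$. Then $|N_\sigma|\le D/T$. Start with $\cU$ and all $\cU_\sigma$ empty, and let $E$ always denote the event of not being caught by the current strategy. For $U\subseteq Z^*$ of size at most $DT^{1/2}$, put
\[
E(U)=E\cap\{U\text{ captures }Y\},\qquad\Sigma(U)=\{\sigma:\widehat Q(E(U)\mid S=\sigma)\ge T^{-1/16}\}.
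\]
While some $U$ has $\widehat Q(E(U),\,S\in\Sigma(U))\ge T^{-k}$, add it to $\cU$ and to $\cU_\sigma$ for every $\sigma\in\Sigma(U)$. This decreases $\widehat Q(E)$ by at least $T^{-k}$, and it decreases $\widehat Q(E\mid S=\sigma)$ by at least $T^{-1/16}$ for those $\sigma$. So the strategy remains legal. At the end, $\widehat Q(E)\ge1/2$ and
\begin{equation}\label{eq:nolist}
\widehat Q\big(E(U),\,S\in\Sigma(U)\big)<T^{-k}\qquad\text{for all }U\subseteq Z^*\text{ with }|U|\le DT^{1/2}.
\end{equation}

Put $S_j=Y$, and let $Q'$ be a $\lambda_j$-stabilization of $\widehat Q|E$ for $\Phi_j$. Let $X'$ be the union of $X^*$, the entries of $Y$, and a member of $\cX$ containing $(K\cap Z^*)\setminus Z'$, where $Z'$ and $\cX$ come from the last round. Then $|Z'|\le D2^{\delta x}$, and $X'$ has all the required properties.

\medskip\noindent\textbf{Step 3: the cost of the last stabilization.}
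Let $d=d(Q'\,\|\,\widehat Q|E)$. For each $\sigma$ with $Q'(S=\sigma)>0$ put
\[
g(\sigma)=\frac{Q'(S=\sigma)}{2^{d+1}\widehat Q(S=\sigma)}\le1.
\]
Since $Q'\le2^{d+1}\widehat Q$ and $Q'$ is supported on $E$, every event $A$ satisfies
\begin{equation}\label{eq:cond}
Q'(A\mid S=\sigma)\le\widehat Q(A\cap E\mid S=\sigma)/g(\sigma).
\end{equation}
On $E$ the tuple $Y$ avoids $N_S$. So for all $i\in[R]$ and all $v$,
\begin{equation}\label{eq:atom}
Q'(Y(i)=v\mid S=\sigma)\le\frac{RT}{D\,g(\sigma)}.
\end{equation}

For an integer $t\ge0$, let $\pi_t$ be the $Q'$-probability that $2^{-t-1}<g(S)\le2^{-t}$. If $\pi_t>0$, let $Q''$ be $Q'$ conditioned on this event. We estimate $\Phi_j(Q'')$ in two ways, using the identity
\[
\Phi_j=\Phi_{j-1}+p\,\E_{J,i}\,\ent\big(Y(i)\mid S[J]\big),
\]
where $i$ is uniform in $[R]$. The law of $S$ under $Q''$ is at most $2^{d+1-t}/\pi_t$ times its law under $Q^*$, and $\Phi_{j-1}$ depends only on the law of $S$. Apply the stability of $Q^*$ to the reweighting of $Q^*$ by a function of $S$ that has this law. Together with~\eqref{eq:atom}, this gives
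\[
\Phi_j(Q'')\ge\Phi_{j-1}(Q^*)-\lambda\Big(d+1-t+\log\frac1{\pi_t}\Big)+p\big(\log D-x-t-\log(2R)\big).
\]
On the other hand, the entries of $Y$ lie in $Z^*$. So Lemma~\ref{lem:stable} gives
\[
\Phi_j(Q'')\le\Phi_j(Q')+1\le\Phi_j(\widehat Q|E)-\lambda_jd+1\le\Phi_{j-1}(Q^*)+p(\log D+x)-(\lambda+\tau)d+2.
\]
Since $x$ is large, it follows that $\tau d+(\lambda-p)t\le3px+\lambda\log(1/\pi_t)$. As $p\le\lambda/400$, we obtain
\[
\pi_t\le2^{-t/2}\cdot2^{(3px-\tau d)/\lambda}.
\]
Summing over all $t$ gives $\tau d\le3px+2\lambda\le4px$, that is,
\begin{equation}\label{eq:d}
d\le(k-1)x.
\end{equation}
In particular $d(Q'\|Q)=O(y)$. Call $\sigma$ \emph{regular} if $g(\sigma)\ge T^{-1/32}$. Summing over $t>x/32-1$ gives
\begin{equation}\label{eq:regular}
Q'(S\text{ is not regular})=O(T^{-1/64+3/400})=o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: a random entry of $Y$ is spread out and nearly independent of $S[J]$.}
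All probabilities now refer to $Q'$, together with an independent uniform $i\in[R]$. Let $a=Y(i)$ if $S$ is regular, and let $a$ be a special symbol $*$ otherwise. Let $\rho$ be the law of $a$.

The set $U=\{v\in Z^*:\rho(v)\ge1/(DT^{1/2})\}$ has size at most $DT^{1/2}$. To bound the probability that it captures $Y$, we distinguish whether $S$ is irregular, regular and outside $\Sigma(U)$, or in $\Sigma(U)$. By \eqref{eq:regular}, \eqref{eq:cond}, \eqref{eq:nolist} and~\eqref{eq:d}, this probability is at most
\[
o(1)+T^{-1/16+1/32}+2^{d+1}T^{-k}=o(1).
\]
Also, the points $v\in Z^*$ with $\rho(v)<1/(DT^2)$ have total mass at most $1/T$. So with probability at least $1/2-o(1)$,
\begin{equation}\label{eq:spread}
a\ne*\qquad\text{and}\qquad1/(DT^2)\le\rho(a)<1/(DT^{1/2}).
\end{equation}

Let $\tilde a$ be a copy of $a$ drawn given $S$, independently of everything else, and let $Q'_v$ be the law of $(K,S,Y)$ given $\tilde a=v$. Thus $Q'_v$ is $Q'$ reweighted by $\Pr(a=v\mid S)/\rho(v)$. For $v\ne*$, \eqref{eq:atom} shows that $\Pr(a=v\mid S)\le T^2/D$. Since $\ent(a)\le1+(1-\rho(*))(\log D+x)$, we get
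\[
\sum_v\rho(v)\,d(Q'_v\|Q')\le\ent(a)+(1-\rho(*))(2x-\log D)\le3x+1.
\]
The pairs $(a,S)$ and $(\tilde a,S)$ have the same law. So the stability of $Q'$ gives
\[
\E_J\,\info(a;S[J])\le\E_J\,\info\big(\tilde a;(S,Y)[J]\big)=\Phi_j(Q')-\sum_v\rho(v)\Phi_j(Q'_v)\le\lambda_j(3x+1)\le\frac{\alpha x}{25}.
\]
Write $\rho_J(v\mid z)=\Pr(a=v\mid S[J]=z)$. The left side above is the expectation of $\log\big(\rho_J(a\mid S[J])/\rho(a)\big)$. The negative part of this variable has expectation at most $1$, since $u\log(1/u)\le1$ for $0<u\le1$. By Markov's inequality,
\begin{equation}\label{eq:indep}
\rho_J(a\mid S[J])\le T^\alpha\rho(a)
\end{equation}
holds with probability at least $19/20$ over the outcome, $i$ and $J$.

Hence \eqref{eq:spread} and \eqref{eq:indep} hold together with probability at least $2/5$. Let $B'$ be the set of outcomes for which they hold with probability at least $1/4$ over $i$ and $J$. Then $Q'(B')\ge1/5$. For $J_j\ne0$, let $E_J$ be the event that they hold for $J$ and $i=J_j$. Property (a) is~\eqref{eq:spread}. Property (b) follows from~\eqref{eq:indep}, since $i=J_j$ has probability $1/R$. Property (c) holds because $S[J]$ does not depend on $J_j$.
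\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
It suffices to show that, for every distribution $P$ on $\cF$, some set of size $O(D)$ contains a $P$-random member with probability $n^{-O(1)}$. Indeed, apply this repeatedly to the uniform distribution on the members not yet covered. Since $|\cF|\le2^n$, all members are covered after $n^{O(1)}$ steps.

Put $\delta_L=1/2$, and $\delta_{j-1}=\alpha/(2L\,C(\delta_j))$ for $j=L,\dots,2$. Choose $x_0$ large in terms of all these constants. Start with the state of depth $0$ given by $Q_0=P$, the certain event $B_0$, $y_0=\log n$, $Z_0=V$ and $X_0=\emptyset$. For $j=1,\dots,L$, apply Lemma~\ref{lem:stage} with $\delta_j$. We stop if $y_{j-1}<x_0$ or if outcome (i) occurs. Otherwise we obtain a state $(Q_j,B_j,y_j,Z_j,X_j)$, a number $x_j\in[x_0,y_{j-1}]$ with $y_j=\delta_jx_j$, a measure $\rho_j$, and events $E_{j,J}$.

Suppose that we stop. Then we have a distribution $Q$ with $d(Q\|P)=O(\log n)$, under which $K$ always lies in one of $n^{O(1)}$ sets $Z\cup X$ of size $O(D)$. One of these sets contains $K$ with $Q$-probability $n^{-O(1)}$, and hence with $P$-probability $n^{-O(1)}$, as required.

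Suppose instead that we reach depth $L$. We find a tower. Put $T_j=2^{x_j}$. Every outcome in the support of $Q_L|B_L$ lies in all of $B_1,\dots,B_L$. By (c), for a random pattern $J$ it lies in $E_{j,J}$ for at least $pL/4=s$ indices $j$ on average. So for each such outcome we can choose a pattern $J$ and a set $I$ of $s$ such indices. For $j\in I$ put $a_j=S_j(J_j)$. By (a), we can also choose $m_j<1/(DT_j^{1/2})$, from a fixed list of at most $2/\alpha$ numbers, so that
\[
m_j\le\rho_j(a_j)\le T_j^\alpha m_j.
\]
There are $O(1)$ possibilities for $J$, $I$ and $(m_j)_{j\in I}$. Condition $Q_L|B_L$ on the most likely one, and call the result $Q^\sharp$. For $j\in I$ we have
\[
d(Q^\sharp\|Q_j)\le\sum_{l>j}C(\delta_l)\delta_{l-1}x_{l-1}+O(1)\le\frac{\alpha x_j}2+O(1).
\]

Fix $j\in I$ and write $S=(S_1,\dots,S_{j-1})$. By (b) and the last two displays,
\[
Q^\sharp(S[J]=z,\ a_j=v)\le T_j^{3\alpha}m_j\,Q_j(S[J]=z)\qquad\text{for all }z,v.
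\]
The relative entropy between the laws of $S[J]$ under $Q^\sharp$ and $Q_j$ is nonnegative, so
\[
\ent_{Q^\sharp}(a_j\mid S[J])\ge\log(1/m_j)-3\alpha x_j.
\]
The set $A_j=\{v:\rho_j(v)\ge m_j\}$ contains $a_j$ and has size at most $1/m_j$. As $S[J]$ includes $a_l$ for all $l\in I$ with $l<j$, we conclude that
\[
\log|A_j|-\ent_{Q^\sharp}\big(a_j\mid(a_l)_{l\in I,\,l<j}\big)\le3\alpha x_j
\quad\text{and}\quad
\log|A_j|\ge\log D+\frac{x_j}2-3\alpha x_j\ge\log D+\frac{x_j}4.
\]
The numbers $x_j$ are decreasing. So the first inequality, summed over the indices of $I$ that are at least $j$, gives a total of at most $3s\alpha x_j=\beta x_j/4$. The points $a_j$ lie in $K$, and they are distinct because $S_j$ avoids $X_{j-1}$. Since $x_j/4\ge x_0/4\ge1/\beta$, the tuple $(a_j)_{j\in I}$ is a $(D,\beta)$-tower of height $s$ in $\cF$ with scales $x_j/4$. This contradiction proves the theorem.
\end{proof}

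\end{document}
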